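\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\baselineskip 15pt

\centerline{\large\bf Magnetic Black Hole Pair-Production:}
\centerline{\large\bf The One-Loop Rate Beyond the Mass Shift}

\vskip 2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip 3mm
\begin{quote}
\noindent{\small
The rate at which a weak magnetic field $B$ creates Reissner-Nordstr\"om black holes of charges $\pm q$ is obtained through order $(qB)^0$ in the one-loop exponent. Graviton and photon fluctuations are included, together with the zero modes and the negative mode. The only undetermined quantities are two constants that belong to an isolated black hole. The prefactor scales as $B^4$ for $\hbar/q^3\ll B\ll 1/q$ and as $B^{5/2}$ in weaker fields. The derivation uses the classical action at fixed black hole mass, which we show to be exactly quadratic in that mass. The result is checked against the heat kernel on the full instanton. For $N$ Callan-Rubakov modes we remove the truncation of the geometry used previously, and extend the known term $N/36qB$ by three further terms. The transitional ``mouth'' region first contributes at order $\sqrt{qB}$, with coefficient $28N/75$.}
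\end{quote}

\newpage

A magnetic field $B$ can decay by creating two black holes of magnetic charges $\pm q$. The instanton for this process is the Euclidean Ernst solution, whose action $S_E$ has long been known in closed form \cite{ERNST}\cite{GGS}\cite{DGGH}. Much less is known at the next WKB order. Yi \cite{YI} studied matter fluctuations on a truncated version of the instanton. He found that $N$ chargeless Callan-Rubakov modes add $N/36qB$ to the exponent, and identified this term as a shift of the black hole mass. He left two problems open. One was the $B$-independent order, which appeared to depend on the ``mouth'' where the black hole joins the background. The other was the gravitational fluctuations, with their zero and negative modes. Giddings \cite{GID} then argued that the rate contains the partition function ${\rm Tr}\,e^{-\beta H}$ of one black hole, but did not evaluate it or the factor multiplying it.

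The partition function of an isolated near-extremal black hole has since been computed \cite{SEN}\cite{IT}\cite{IMT}. To our knowledge the pair-production rate has not been derived from it, and doing so takes more than setting $\beta=2\pi/B$. A relative error of order $qB$ in $\beta$ changes the prefactor by a power of $q$. Moreover, the Euclidean orbit is as large as the curvature radius of the background, so the flat space Schwinger prefactor is wrong however weak the field is.

Here we address both of Yi's problems. The result for the Callan-Rubakov modes is Eq.~\ref{eq:CR}, and the rate in Einstein-Maxwell theory is Eq.~\ref{eq:main}. We use matched asymptotic expansions and worldline effective field theory, at the level of rigor usual for semiclassical gravity. Newton's constant and the speed of light are set to one, and electromagnetic units are Gaussian.

\vskip 5mm

We begin with the instanton. After constants are absorbed into the Killing coordinates and an overall length $a$, the Ernst solution reads
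\begin{equation}
g=\frac{a^2\lambda^2}{D^2}\Bigl[P(y)\,dT^2+\frac{dy^2}{P(y)}+\frac{dx^2}{G(x)}\Bigr]
+\frac{a^2G(x)}{\lambda^2D^2}\,d\phi^2,\qquad A_\phi=-\frac{aw}{\lambda},
\label{eq:metric}
\end{equation}
\[
G(\xi)=-P(\xi)=-\prod_{i=1}^4(\xi-\xi_i),\quad D=x-y,\quad w=x+s,\quad
\lambda=w^2+\frac{G(x)}{D^2}.
\]
Here $\xi_1<\xi_2\le y\le\xi_3\le x\le\xi_4$, and $s$ is a constant such that $w>0$. A common shift and rescaling of $x$ and $y$ preserves this form. The black hole horizon is $y=\xi_2$ and the acceleration horizon is $y=\xi_3$. At the corner $x=y=\xi_3$ the metric approaches the Melvin universe,
\begin{equation}
g=\Lambda^2(dt^2+dz^2+d\rho^2)+\Lambda^{-2}\rho^2d\varphi^2,\qquad \Lambda=1+\tfrac14B^2\rho^2,
\label{eq:melvin}
\end{equation}
which has field strength $B$ on its axis and total flux $4\pi/B$.

Write $\xi_{ij}=\xi_i-\xi_j$ and $w_i=\xi_i+s$. Smoothness at the acceleration horizon and on both parts of the axis requires
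\begin{equation}
\Delta T=\frac{4\pi}{G'(\xi_3)},\qquad \Delta\phi=\frac{4\pi w_3^4}{G'(\xi_3)},\qquad
k^4\equiv\frac{w_4^4}{w_3^4}=\frac{\xi_{41}\xi_{42}}{\xi_{31}\xi_{32}}.
\label{eq:reg}
\end{equation}
The total flux is $a\Delta\phi/w_3=4\pi/B$, so the flux through the $\phi$-circle at $(x,y)$ is
\begin{equation}
\Phi=\frac{4\pi}{B}\Bigl(1-\frac{w_3w}{\lambda}\Bigr).
\label{eq:flux}
\end{equation}
At $x=\xi_4$ this must equal $4\pi q$. Hence $k=1/(1-u)$, where $u\equiv qB$.

\vskip 5mm

The black holes can be created with any mass, and we shall need the classical exponent as a function of it. We therefore fix the horizon area ${\cal A}=4\pi r_+^2$ and allow a conical angle $\Theta$ at $y=\xi_2$. This is the constrained instanton method, familiar from de Sitter space \cite{CONS}. Using $w_3=\xi_{43}/(k-1)$, we find
\begin{equation}
{\cal A}=\frac{a^2\Delta\phi\,\xi_{43}}{\xi_{32}\xi_{42}}=4\pi q^2k^2\,\frac{\xi_{31}}{\xi_{42}}.
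\end{equation}
Let $h=r_+^2/q^2$, and rescale the roots so that $\xi_{31}=h$ and $\xi_{42}=k^2$. The last condition in Eq.~\ref{eq:reg} is then linear in $\xi_{43}$, and gives
\[
\xi_{43}=\frac{h(k^4-1)}{1+k^2h},\qquad \xi_{21}=\frac{k^2(h^2-1)}{1+k^2h}.
\]
Therefore
\begin{equation}
\frac{\Theta}{2\pi}=\frac{|G'(\xi_2)|}{G'(\xi_3)}=\frac{\xi_{21}\xi_{42}}{\xi_{31}\xi_{43}}
=\frac{1-h^{-2}}{1-(1-u)^4}.
\label{eq:angle}
\end{equation}

Write the action of this configuration as $I-{\cal A}/4$. The area and the conical angle are conjugate \cite{CT}, so that $dI=\Theta\,d{\cal A}/8\pi$ at fixed $q$ and $B$. An isolated black hole with the same area and charge has mass $M=(r_+^2+q^2)/2r_+$, and
\[
d(4\pi M^2)=(1-h^{-2})\,d{\cal A}/4 .
\]
Thus $I$ is linear in $M^2$. The integration constant is fixed by the smooth instanton, which has $\Theta=2\pi$, $r_+=q/(1-u)$ and the action \cite{GGS}
\begin{equation}
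S_E=\frac{4\pi q^2(1-u)^2}{1-(1-u)^4}.
\label{eq:SE}
\end{equation}
The result, with no approximation in $u$, is
\begin{equation}
I(M)=\frac{4\pi M^2}{1-(1-u)^4}-\frac{2\pi q^2}{1+(1-u)^2}.
\label{eq:I}
\end{equation}
As $u\to0$ the first term becomes the Schwinger exponent $\pi M^2/qB$. The second becomes $-\pi q^2$, the Coulomb correction known from monopole production \cite{AM}. At the mass $M_*$ of the smooth instanton,
\begin{equation}
\beta\equiv I'(M_*)=\frac{4\pi r_+^3}{r_+^2-q^2}=\frac{2\pi}{B}\Bigl(1+\frac32u+\cdots\Bigr),
\label{eq:beta}
\end{equation}
which is exactly the Euclidean period of an isolated black hole of that mass.

\vskip 5mm

Next we need the shape of the smooth instanton in a weak field. It has $\xi_{31}=\xi_{42}$, so the roots can be placed at $-1\mp\epsilon$ and $1\mp\epsilon$, with
\begin{equation}
\epsilon=\frac{k^4-1}{k^4+1}=2u+u^2+O(u^3).
\end{equation}
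Put $x=1+\epsilon\mu$ and $y=1-v$, where $|\mu|\le1$ and $\epsilon\le v\le2-\epsilon$. Then
\begin{align}
G&=\epsilon^2(1-\mu^2)\bigl[(2+\epsilon\mu)^2-\epsilon^2\bigr], & D&=v+\epsilon\mu,\nonumber\\
P&=(v^2-\epsilon^2)\bigl[(2-v)^2-\epsilon^2\bigr], & w&=w_3+\epsilon(1+\mu),
\label{eq:eps}
\end{align}
and $w_3\simeq4$, $a\simeq q/4$. The $T$-circle has circumference $2\pi\zeta$, where
\begin{equation}
\zeta=\frac{a\lambda\sqrt P}{\kappa D},\qquad \kappa=\frac{2\pi}{\Delta T}=4\epsilon(1-\epsilon).
\end{equation}

In the language of Ref.~\cite{YI}, the region $v\sim1$ is the black hole ``cup,'' and the region $v\sim\epsilon$ is the Melvin ``sheet.'' On the sheet the fields differ from the background by terms of relative order $u$. In between, set $r=2q/v$ and $\cos\theta=-\mu$. The slices of constant $T$ become flat space in spherical coordinates, with
\[
\zeta\simeq\frac1B+r\cos\theta-\frac{q}{Br},\qquad
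\Phi\simeq2\pi q(1-\cos\theta)+\pi Br^2\sin^2\theta .
\]
The local magnetic field $\vec{\cal B}$ is therefore proportional to the gradient of $\zeta$:
\begin{equation}
\frac{\vec{\cal B}}{B}\simeq\vec\nabla\zeta\simeq\vec b\equiv\hat z+\frac{q}{Br^2}\,\hat r .
\label{eq:mouth}
\end{equation}
The corrections are of relative order $v+\epsilon/v$. We call the mouth the region $r\sim\sqrt{q/B}$, or $v\sim\sqrt\epsilon$, where the two terms in $\vec b$ are comparable.

\vskip 5mm

We can now treat the Callan-Rubakov modes without cutting the geometry. They form the lowest Landau level of massless charged fermions. When the black hole carries many flux quanta, each mode is a two-dimensional conformal field that follows one magnetic field line \cite{MMP}. We take this as the definition of the sector away from spherical symmetry. A flux $d\Phi$ then carries $N\,d\Phi/4\pi q$ fields of unit central charge. As in Ref.~\cite{YI}, each contributes the Polyakov action \cite{POL}, $S_{PL}=\frac1{96\pi}\int R\,\nabla^{-2}R$.

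The field lines are the level curves of $\Phi$. There are no interior critical points, since $\partial_y(\lambda/w)=2G/wD^3>0$. For small $u$, Eq.~\ref{eq:eps} shows that $\Phi$ rises monotonically from $0$ to $4\pi q$ along the black hole horizon, and from $4\pi q$ to $4\pi/B$ along the acceleration horizon. Every line off the axis thus starts on one horizon and runs to infinity. Together with the $T$-circle it sweeps out a smooth, asymptotically flat plane, with metric $dl^2+\zeta^2\kappa^2dT^2$, where $l$ is proper length along the line.

Write this metric as $e^{2\sigma}$ times the flat one. Then $S_{PL}=-\frac1{24\pi}\int(\partial\sigma)^2$. No integration constant is left over, because the total curvature vanishes. Since $\zeta\,d\sigma/dl=d\zeta/dl-1$, the modes multiply the rate by $e^{-W}$ with
\begin{equation}
-W=\frac{N}{12}\int\frac{d\Phi}{4\pi q}\int\frac{dl}{\zeta}\Bigl(1-\frac{d\zeta}{dl}\Bigr)^2 .
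\label{eq:W}
\end{equation}
In the Melvin universe these planes are flat, so nothing needs to be subtracted.

In the cup, $x$ and $\lambda$ are constant along a field line up to $O(\epsilon^2)$. Hence $dl/\zeta=\kappa\,dy/P$, and
\begin{align}
\kappa\Bigl(1-\frac{d\zeta}{dl}\Bigr)&=\kappa-\frac{P'(y)}{2}-\frac PD\nonumber\\
&=(2-v-\epsilon)\Bigl\{-v^2+\epsilon\bigl[2+v+\mu(2-v)\bigr]+O(\epsilon^2)\Bigr\}.
\end{align}
The zero at the horizon $v=2-\epsilon$ is exact. At fixed $v$, the measure $d\Phi/4\pi q$ equals $d\mu/2$ up to an $O(\epsilon)$ term odd in $\mu$. Terms odd in $\mu$ drop out at this order. Extending the integrand down to $v=0$, we obtain
\begin{align}
-W_{\rm cup}&=\frac{N}{12\kappa}\int_0^{2-\epsilon}dv\,\frac{2-v-\epsilon}{2-v+\epsilon}
\bigl[v^2-2\epsilon(2+v)\bigr]\nonumber\\
&\simeq\frac{N}{12\kappa}\Bigl(\frac83-4\epsilon+8\epsilon\log\epsilon\Bigr)
\simeq N\Bigl(\frac1{36u}+\frac16\log2u-\frac1{24}\Bigr),
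\label{eq:cup}
\end{align}
with an error $O(Nu\log u)$.

In the mouth, Eq.~\ref{eq:mouth} gives $d\zeta/dl=|\vec b|$ and $\zeta\simeq1/B$, while $d\Phi\,dl=B|\vec b|\,d^3r$. With $X=r\sqrt{B/q}=2\sqrt u/v$, the integrand of Eq.~\ref{eq:W} becomes
\[
\frac{N\sqrt u}{24}\,f(X)\,X^2dX,\qquad f=\int_{-1}^1d\cos\theta\;|\vec b|\,(1-|\vec b|)^2 .
\]
Since $|\vec b|^2=1+2X^{-2}\cos\theta+X^{-4}$, the angular integral is elementary:
\begin{equation}
f=\begin{cases}
2X^{-6}-4X^{-4}+6X^{-2}-4+\frac{16}{15}X^2, & X<1,\\[1mm]
\frac23X^{-4}+\frac25X^{-8}, & X>1.
\end{cases}
\end{equation}
The terms $2X^{-6}-4X^{-4}$ reproduce $N(v^2-4\epsilon)\,dv/48\epsilon$, the small $v$ form of the integrand of Eq.~\ref{eq:cup}, so the two expansions match. These terms have already been counted for all $X$. What remains is
\begin{equation}
\int_0^\infty\bigl(f-2X^{-6}+4X^{-4}\bigr)X^2dX
=\Bigl(6-\frac43+\frac{16}{75}\Bigr)+\Bigl(4+\frac2{25}\Bigr)=\frac{224}{25}.
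\end{equation}

Per unit $v$, this remainder is $O(N)$ for $v<\sqrt\epsilon$ and $O(N\epsilon/v^2)$ for $v>\sqrt\epsilon$. Its relative error $v+\epsilon/v$ therefore integrates to $O(Nu\log u)$. Finally, the sheet carries $N/u$ modes with $1-d\zeta/dl=O(u)$, and contributes $O(Nu)$. Altogether,
\begin{equation}
-W=N\Bigl[\frac1{36qB}+\frac16\log(2qB)-\frac1{24}+\frac{28}{75}\sqrt{qB}+O(qB\log qB)\Bigr].
\label{eq:CR}
\end{equation}
The first term is Yi's. The second multiplies the rate by $(2qB)^{N/6}$, which no shift of the mass in Eq.~\ref{eq:I} can produce. The mouth enters only through the fourth.

\vskip 5mm

We turn to the graviton and the photon, in pure Einstein-Maxwell theory with $q^2\gg\hbar$. From here on, error estimates ignore logarithms. At distances $r\gg q$ the black hole is a point particle with internal states, described by the standard worldline effective theory \cite{GR}. The rate comes from one closed Euclidean worldline, summed over these states. The tree graphs for a given state add up to the classical action with that state held fixed. Since the area is the adiabatic invariant, this action is $I(M)$. The term $-{\cal A}/4$ is now supplied by the sum over states. There are four kinds of correction.

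First, there are fluctuations on the scale $1/B$. With lengths measured in this unit, the action is $B^{-2}(S_{\rm bulk}+uS_{\rm line}+\cdots)$. After the bulk fields and the displacement of the worldline are normalized, their quadratic form is
\begin{equation}
\begin{pmatrix}Q_{\rm Melvin}+O(u)&O(\sqrt u)\\ O(\sqrt u)&Q_{\rm line}+O(u)\end{pmatrix},
\end{equation}
where $Q_{\rm line}$ belongs to a test particle. Dividing its determinant by that of the background leaves $\det Q_{\rm line}\,[1+O(u)]$. In particular the conformal modes, rotated in the usual way \cite{GHP}, cancel to this order.

Second, shorter wavelengths generate local terms on the worldline. These include the wavelengths that resolve the mouth. The leading term, of order $(\hbar/q)\oint ds$, shifts the mass, and is accounted for by using the true spectrum of the isolated black hole. A contribution of order $u^0$ would need a rotational scalar linear in the acceleration or in the magnetic field, and there is none. The next terms, such as $\hbar q\oint{\cal B}^2ds$, change the logarithm of the rate by $O(u)$. The shifted mass may lie slightly below $q$. Eq.~\ref{eq:I} still applies, since its terms of order $u^{-1}$ and $u^0$ are point-particle graphs, analytic in $M$, and the shift changes the other terms by $O(\hbar u)$.

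Third, the black hole can change its state by exchanging a photon or graviton of frequency $\sim B$ with the exterior. A multipole of order $n\ge1$ must cross a centrifugal barrier, at a cost of $u^{2n+1}$, so this is negligible. The Callan-Rubakov modes have no such barrier, which is why they needed a separate treatment.

Fourth, a spin $\hbar j$ precesses at a frequency $\sim BV$, where $V^2\sim\hbar B/q$ is the mean square transverse velocity. The first order effect vanishes in the trace over spin states. The second order effect is $j^2V^2$. We shall see that typically $j^2\lesssim q^3B/\hbar$, so this is $O(u^2)$.

Only the test particle determinant is left, and it can be found by separating variables. A magnetic charge couples to the dual field strength, which in the Lorentzian Melvin universe is exactly $B\,dt\wedge dz$. After multiplication by $\Lambda^2$, the Klein-Gordon equation describes a particle on the flat $(t,z)$ plane under a constant force $qB$. Its squared mass is an eigenvalue of
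\begin{equation}
{\cal M}^2=-\frac{\hbar^2}{\rho}\partial_\rho\rho\,\partial_\rho-\frac{\hbar^2\Lambda^4}{\rho^2}\partial_\varphi^2+M^2\Lambda^2 .
\end{equation}
The low eigenfunctions have $B^2\rho^2\sim\hbar B/M\ll1$. There the operator is a planar oscillator with potential $M^2+\frac12M^2B^2\rho^2$, so
\begin{equation}
{\cal M}^2=M^2+\sqrt2\,\hbar MB\,(n_1+n_2+1)+O(\hbar^2B^2),\qquad n_1,n_2=0,1,\ldots
\end{equation}
Each level is produced at the two-dimensional Schwinger rate $(qB/2\pi\hbar)\,e^{-\pi{\cal M}^2/\hbar qB}$. This rate includes the two translational zero modes and the negative mode that changes the radius of the orbit \cite{AM}.

Let $\Gamma$ be the number of pairs created per unit time and per unit length of the axis. Summing the two geometric series, and restoring the full tree-level exponent, we find
\begin{equation}
\Gamma=\frac{qB}{2\pi\hbar}\sum_{\rm states}\frac{e^{-I(M)/\hbar}}{4\sinh^2(\pi M/\sqrt2\,q)}\;\bigl[1+O(u)\bigr].
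\label{eq:sum}
\end{equation}
Integrating the flat space rate over the local field of the Melvin universe would replace the hyperbolic sine by its argument. At $M=q$, that overestimates the rate by a factor of about four.

\vskip 5mm

To do the sum we use the following known result. Let $\tilde m$ be the lowest mass of an isolated black hole of charge $q$, quantum corrections included, and write $M=\tilde m+E$. For $\beta\gg q$,
\begin{equation}
\sum_{\rm states}e^{-\beta E/\hbar}={\cal Z}(\tau)\,e^{(\pi r_+^2-\beta E_*)/\hbar},\qquad \tau=\frac{q^3}{\hbar\beta},
\label{eq:Z}
\end{equation}
\begin{equation}
{\cal Z}(\tau)={\cal C}\Bigl(\frac{q^2}{\hbar}\Bigr)^{-241/45}\tau^{3/2}\sum_{j=0}^\infty(2j+1)^2e^{-j(j+1)/2\tau}.
\label{eq:calZ}
\end{equation}
Here $r_+$ and $q+E_*$ are the classical radius and mass at period $\beta$, and ${\cal C}$ is a constant. The relative corrections are of order $q/\beta$ and $\hbar/q^2$. The power of $q$ is due to Sen \cite{SEN}. The dependence on $\tau$ comes from the Schwarzian and rotational modes of the throat, and holds for small as well as large $\tau$ \cite{IT}\cite{IMT}.

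Choose $\beta$ as in Eq.~\ref{eq:beta}, so that $q+E_*=M_*$. Because $I$ is quadratic, we have the identity
\begin{align}
I(\tilde m+E)={}&I(M_*)+\bigl[I(\tilde m)-I(q)\bigr]+\beta(E-E_*)\nonumber\\
&+I''(\tilde m-q)E+\tfrac12I''(E-E_*)^2 ,
\label{eq:expand}
\end{align}
where $I''\simeq2\pi/u$ is a constant. In the ensemble of Eq.~\ref{eq:Z}, $E\sim qu^2+\hbar B$ and $(E-E_*)^2\sim\hbar u^3+\hbar^2B^2$. Since $\tilde m-q\sim\hbar/q$, the second line of Eq.~\ref{eq:expand} is $\hbar\,O(u+\hbar/q^2)$. To the same accuracy we may put $M=q$ in the hyperbolic sine and $\tau=q^3B/2\pi\hbar$ in ${\cal Z}$. Using $I(M_*)-\pi r_+^2=S_E$, we reach our main result:
\begin{equation}
\Gamma=\frac{qB}{8\pi\hbar\sinh^2(\pi/\sqrt2)}\;{\cal Z}\Bigl(\frac{q^3B}{2\pi\hbar}\Bigr)
\exp\Bigl[-\frac{S_E}{\hbar}-\frac{4\pi(\tilde m^2-q^2)}{\hbar\,[1-(1-qB)^4]}\Bigr].
\label{eq:main}
\end{equation}
The error in $\log\Gamma$ is $O(qB)+O(\hbar/q^2)$.

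The spin sum in Eq.~\ref{eq:calZ} tends to $\sqrt{8\pi}\,\tau^{3/2}$ at large $\tau$ and to $1$ at small $\tau$. At fixed charge, the factor in front of the exponential therefore scales as
\begin{equation}
B^4\quad\text{for}\quad\frac{\hbar}{q^3}\ll B\ll\frac1q,\qquad\qquad
B^{5/2}\quad\text{for}\quad B\ll\frac{\hbar}{q^3}.
\end{equation}
The first range is the domain of the one-loop approximation. In the second, the throat modes are strongly coupled, and Eq.~\ref{eq:main} includes them to all orders.

\vskip 5mm

The result can be tested on the full instanton, without using the worldline theory or Eq.~\ref{eq:calZ}. At fixed $u$, changing $q$ only rescales the solution. Each nonzero mode then contributes a factor proportional to $q$, and so does the Jacobian of each translational zero mode \cite{SEN2}. The one-loop rate must therefore have the form
\begin{equation}
\Gamma=\frac{F(u)}{\hbar}\Bigl(\frac{q}{\sqrt\hbar}\Bigr)^{K(u)}e^{-S_E/\hbar}.
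\end{equation}
Here $K$ is the regularized number of modes, that is, the constant term in the trace of the heat kernel, minus its Melvin value. On any Einstein-Maxwell solution the density of this term, ghosts included, is \cite{BPS}
\[
\frac{199\,R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}+26\,R_{\mu\nu}R^{\mu\nu}}{2880\pi^2}.
\]
The scalar curvature vanishes. The Euler number of the instanton exceeds that of the background by 2, the contribution of the black hole horizon. The Gauss-Bonnet theorem then gives
\begin{equation}
K=\frac{199}{45}+\frac{137}{480\pi^2}\,J,\qquad
J=\int_{\rm Ernst}R_{\mu\nu}R^{\mu\nu}-\int_{\rm Melvin}R_{\mu\nu}R^{\mu\nu}.
\end{equation}

By the field equations $R_{\mu\nu}R^{\mu\nu}=4{\cal B}^4$. The sheet contributes $O(u)$ to $J$, and the mouth contributes $O(u^{3/2})$. In the cup, Eq.~\ref{eq:metric} gives, up to relative order $\epsilon^2$,
\[
\sqrt g=\frac{a^4w^4}{D^4},\qquad {\cal B}=\frac{D^2}{aw^2}\Bigl(1-\frac{2\epsilon\mu}{D^2}\Bigr).
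\]
The correction to ${\cal B}$ is odd in $\mu$ and integrates to zero. The horizon is at $D=2-\epsilon+\epsilon\mu$, so
\begin{align}
J&\simeq\frac{\pi^2}{\epsilon(1-\epsilon)^2}\int_{-1}^1d\mu\,\frac{w_3^4}{w^4}\,\frac{(2-\epsilon+\epsilon\mu)^5}{5}\nonumber\\
&\simeq\frac{64\pi^2}{5\epsilon}\Bigl(1-\frac32\epsilon\Bigr)
\simeq\frac{32\pi^2}{5}\Bigl(\frac1u-\frac72\Bigr).
\end{align}
Hence
\begin{equation}
K=\frac{137}{75\,qB}-\frac{887}{450}+O(qB).
\label{eq:K}
\end{equation}

To compare this with Eq.~\ref{eq:main} we need $\tilde m$. An isolated extremal black hole has $R_{\mu\nu}R^{\mu\nu}=4q^4/r^8$, whose integral is $16\pi/5q$ per unit Euclidean time. The same heat kernel then gives the known logarithmic running of the extremal mass \cite{RUN},
\begin{equation}
\tilde m=q-\frac{137\hbar}{150\pi q}\log\frac q{\ell}+\cdots,
\end{equation}
where $\ell$ is a constant length. The mass term in Eq.~\ref{eq:main} thus contributes $\frac{137}{75}\bigl(\frac1u+\frac32\bigr)$ to $K$. At large $\tau$, the factor ${\cal Z}$ contributes $6-\frac{482}{45}=-\frac{212}{45}$. Since
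\[
\frac{137}{50}-\frac{212}{45}=-\frac{887}{450},
\]
both terms of Eq.~\ref{eq:K} are reproduced. The agreement depends on the term $\frac32u$ in Eq.~\ref{eq:beta}, and would fail with $\beta=2\pi/B$. It checks the power of $q/\sqrt\hbar$ in the rate, though not the numerical factor.

\vskip 5mm

Yi asked whether the long throat of the instanton enhances the rate or spoils the semiclassical expansion, and saw neither effect at order $1/qB$. Eq.~\ref{eq:main} answers the question at the next order. A particle with a fixed number of states would have a prefactor proportional to $B$. By comparison the throat \emph{suppresses} the rate, as $B^3$ at first and then as $B^{3/2}$. The WKB expansion about the Ernst instanton does break down at $B\sim\hbar/q^3$, although the action there is very large.

The constants ${\cal C}$ and $\ell$ cannot be predicted within Einstein-Maxwell theory, because four-derivative couplings change them. They can be determined on a single black hole at rest, and pair-production introduces no further unknown at this order.

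Some limitations remain. We have assumed, as any one-loop treatment of this process must, that the Melvin background has a sensible quantum state, if necessary after its flux is cut off at large $\rho$. Eq.~\ref{eq:calZ} neglects other topologies of the throat, so Eq.~\ref{eq:main} should not be used when $B$ is exponentially small in $q^2/\hbar$. Eq.~\ref{eq:CR} is a one-loop result for the Callan-Rubakov sector alone, like the result it extends. A four-dimensional charged fermion also has higher Landau levels, whose contribution need not be smaller and has not been computed here. Finally, when $qB$ is not small, the cup and the sheet no longer separate. Eq.~\ref{eq:I} still holds there, but the function $F(u)$ is unknown.

\end{document}
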